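\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Stability of Tori via Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bru\`e, Naber and Semola that a Gromov-Hausdorff limit of Riemannian $n$-tori with $\Sec\ge -1$ and $\diam\le D$ is homeomorphic to a torus. The new ingredient is a greedy tower of double covers, which makes all short loops trivial in mod $2$ homology while the diameter stays bounded. This replaces both the covering theorem of Kloeckner-Sabourau and Zamora and the noncollapsing theorem for aspherical manifolds. No limit of universal covers is taken.
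\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of collapse is to decide how much of the topology of a sequence of manifolds is inherited by its limit. We consider closed Riemannian manifolds $(M_i^n,g_i)$ with
\begin{equation}\label{H}
\Sec_{g_i}\ge -1\, ,\qquad \diam(M_i)\le D\, .
\end{equation}
Their Gromov-Hausdorff limits are Alexandrov spaces \cite{BGP}. If the dimension does not drop, then neither does the topology change, by Perelman's stability theorem \cite{Perelman}. If it drops, the limit need not even be a manifold. For tori, Bru\`e, Naber and Semola showed that the limit remains a torus, as Petrunin had conjectured. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{BNS}}]\label{thm:main}
Suppose that the manifolds $(M_i^n,g_i)$ are homeomorphic to $T^n$, satisfy \eqref{H}, and converge to $(X,\dist_X)$ in the Gromov-Hausdorff sense. Then $X$ is homeomorphic to $T^k$, where $k=\dim X\le n$.
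\end{theorem}

Collapse to an interval had been excluded earlier by Katz \cite{Katz} for $n=2$, and by Zamora \cite{Zamora21} for all $n$. The proof in \cite{BNS} starts from finite covers of the $M_i$ with bounded diameter and with volume bounded below. These were obtained from Gromov's noncollapsing theorem for universal covers of aspherical manifolds \cite{Gromovfilling} and a covering theorem of Kloeckner and Sabourau \cite{KS}. The proof of the latter has a gap, found by Rudd and explained in \cite{Zamora25}. In the same paper Zamora recovered the required covers. He argues by contradiction, using equivariant limits of universal covers, a monodromy construction, and a volume estimate of Guth. A second proof of Theorem \ref{thm:main}, which extends to nilmanifolds, is due to Rong \cite{Rong}. It also uses Gromov's noncollapsing theorem, and its main step is to show that the limit of the universal covers is contractible.

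\medskip

Our starting point is that one can ask less of the cover. In \cite{KS,Zamora25} the aim is a cover whose short loops are contractible. It suffices that they vanish in mod $2$ homology, and this is easy to arrange.

\begin{theorem}\label{thm:cover}
Let $(M^n,g)$ be homeomorphic to $T^n$, with $\Ric_g\ge -(n-1)$ and $\diam(M)\le D$. Put $L=2D+1$ and $P=5^ne^{(n-1)L}$. Then $M$ has a finite connected Riemannian cover $N$ such that
\begin{itemize}
\item[(i)] $\diam(N)\le 2D+4LP$;
\item[(ii)] every loop in $N$ of length at most $1$ is zero in $H_1(N;\setZ_2)$.
\end{itemize}
\end{theorem}

To build $N$, take a shortest loop which is nonzero mod $2$, pass to a double cover in which it opens up, and repeat. Each step increases the radius by at most the length of the loop. There is no uniform bound on the number of steps, but only boundedly many of the loops have length in a given dyadic range, so the total increase is bounded. The packing argument behind this is a variant of Gromov's short basis trick \cite{Gromovalmostflat}. Covers with property (ii) cannot collapse, because the mod $2$ cup-length of $T^n$ is $n$. Here we use the classical Lusternik-Schnirelmann argument; for the role of mod $2$ cup-length in systolic geometry, see \cite{Guth}.

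\medskip

From this point on we follow the plan of \cite{BNS}: apply Perelman's theorem to the covers, use Newman's theorem to get a free action, use Kapovitch's theorem on spaces of directions to see that $X$ is a manifold, and finish with the topological rigidity of tori. The execution is lighter, since only the finite deck groups of compact covers are passed to the limit. We also give short direct arguments in place of the results quoted in \cite{BNS} on actions on tori \cite{ConnerMontgomery,ConnerRaymond} and on directions normal to an orbit \cite{GalazSearle}, and the slice theorem of \cite{HarveySearle} is not needed.

The rigidity of tori is used once, and it is inherent in the statement. Indeed, if a closed smooth manifold $Y$ is homotopy equivalent to $T^k$, then $Y\times T^5$ is homeomorphic to a torus by the high-dimensional case, and it collapses to $Y$ under bounds of the form \eqref{H}. For $k=3$, Theorem \ref{thm:main} thus implies the Poincar\'e conjecture.

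\begin{remark}
Although we do not need it, Theorem \ref{thm:cover} also gives the main theorem of \cite{Zamora25} with explicit constants. By \cite{Guth}, if a closed $n$-manifold carries $n$ classes in $H^1(\,\cdot\,;\setZ_2)$ which have nonzero product and vanish on all loops of length at most $2R$, then its volume is at least $(R/4n)^n$. Hence $\Vol(N)\ge (8n)^{-n}$.
\end{remark}

\section{Preliminary Results}

\subsection{Alexandrov Spaces and Noncollapsed Limits}

All Alexandrov spaces below are finite dimensional, with curvature bounded below. We use their basic theory as in \cite{BGP,BBI}, including Gromov's compactness theorem, the splitting theorem, and the equality of Hausdorff and covering dimension. We write $\Sigma_yN$ for the space of directions at $y$, and $T_yN$ for the tangent cone, which is the Euclidean cone over $\Sigma_yN$. Geodesics are minimizing and have unit speed.

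\begin{theorem}[Perelman \cite{Perelman}; see \cite{Kapovitchstability}]\label{thm:perelman}
\leavevmode
\begin{itemize}
\item[(i)] If compact $n$-dimensional Alexandrov spaces $N_i$ of curvature $\ge -1$ converge to a compact space $N$ of dimension $n$, then for large $i$ there are homeomorphisms $N_i\to N$ whose distortions tend to $0$.
\item[(ii)] Each point of an Alexandrov space has an open neighborhood homeomorphic to the tangent cone at that point.
\end{itemize}
\end{theorem}

\begin{theorem}[{Kapovitch \cite[Corollary 1.4]{Kapovitchlimits}}]\label{thm:kapovitch}
Let $N$ be a compact $n$-dimensional limit of closed Riemannian $n$-manifolds with $\Sec\ge -1$. Then all the iterated spaces of directions $\Sigma_{y_m}\cdots\Sigma_{y_1}\Sigma_{y_0}N$ are homeomorphic to spheres.
\end{theorem}

\begin{theorem}[Fukaya-Yamaguchi \cite{FYisometry}]\label{thm:lie}
The isometry group of a compact Alexandrov space is a compact Lie group.
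\end{theorem}

\subsection{Three Facts from Topology}

\begin{theorem}[Ostrand \cite{Ostrand}]\label{thm:ostrand}
Let $\epsilon>0$. A compact metric space of covering dimension less than $n$ is a union of $n$ sets, each of which is a finite disjoint union of compact pieces of diameter less than $\epsilon$.
\end{theorem}

\begin{theorem}[{Newman; see \cite[Chapter III, Section 9]{Bredon}}]\label{thm:newman}
A continuous action of a compact Lie group on $\setR^n$ whose orbits have uniformly bounded Euclidean diameter is trivial.
\end{theorem}

\begin{theorem}[Rigidity of Tori]\label{thm:rigidity}
A closed topological manifold which is homotopy equivalent to $T^k$ is homeomorphic to $T^k$.
\end{theorem}

This is classical for $k\le 2$. See \cite{Waldhausen,PerelmanRicci} for $k=3$, \cite{FreedmanQuinn} for $k=4$, and \cite{HsiangWall,KirbySiebenmann} for $k\ge 5$.

\subsection{Tangent Cones of Free Quotients}

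The next statement is known, see \cite{GalazSearle}. We give a proof which uses no regularity of the orbits.

\begin{proposition}\label{prop:cone}
Let a compact group $A$ act freely by isometries on a compact Alexandrov space $N$ of curvature $\ge -1$. If $y\in N$ projects to $x\in X=N/A$, then $T_yN$ is isometric to $\setR^m\times T_xX$ for some $m\ge 0$, with the vertices corresponding.
\end{proposition}

\begin{proof}
Let $C=T_yN$, with vertex $o$, and let $r_j\to 0$. Realize the convergence $(r_j^{-1}N,y)\to (C,o)$ so that $\sigma(tr_j)\to t\xi$ for every geodesic $\sigma$ leaving $y$ in a direction $\xi$. Along a subsequence, $A$ converges to a closed group $H$ of isometries of $C$, and $T_xX=C/H$; see \cite[Section 3]{FY}. By the splitting theorem $C=\setR^l\times C'$, where $C'$ contains no line. It is enough to show that $H$ consists of translations of the factor $\setR^l$. For then $T_xX=(\setR^l/H)\times C'$, and since a cone is contractible, the closed subgroup $H<\setR^l$ must be a linear subspace. This gives $C=H\times T_xX$.

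\smallskip

Let $h\in H$. Then $C$ is also a cone with vertex $h(o)$. If $h(o)\ne o$, dilating the ray from $o$ through $h(o)$ about $h(o)$ extends it to a line. So in any case $h=T\circ R$, where $T$ is a translation of $\setR^l$ and $R$ fixes $o$. The isometry $R$ commutes with dilations, and we have to show that it fixes every direction.

Write $h$ as a limit of elements $a_j\in A$. Then $\dist(y,a_jy)\to 0$, and since $A$ is compact and acts freely, $a_j\to{\rm id}$ on $N$. Let $\sigma,\tau$ be geodesics leaving $y$ in directions $\xi,\eta$. Fix $t>0$ and a small $\delta>0$, and put
\[
q_j=a_j\sigma(\delta)\, ,\qquad w_j=\tau(tr_j)\, ,\qquad \theta_\delta=\tilde\angle_y\big(\sigma(\delta),\tau(\delta)\big)\, ,
\]
where $\tilde\angle_y$ is the hyperbolic comparison angle at $y$. By monotonicity of comparison angles, for large $j$ we have $\tilde\angle_y(q_j,w_j)\ge\tilde\angle_y(q_j,\tau(\delta))$. The right side tends to $\theta_\delta$, because $q_j\to\sigma(\delta)$. The law of cosines therefore gives
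\[
\dist(y,q_j)-\dist(w_j,q_j)\le tr_j\cos\theta_\delta+o(r_j)\, .
\]
On the other hand, the triangle inequality along the geodesic $a_j\sigma$ gives
\[
\dist(y,q_j)\ge\delta-\dist(y,a_jy)\, ,\qquad
\dist(w_j,q_j)\le \dist\big(w_j,a_j\sigma(tr_j)\big)+\delta-tr_j\, .
\]
Combine these three inequalities, divide by $r_j$, and let $j\to\infty$. We obtain
\[
t(1-\cos\theta_\delta)\le \dist_C(o,h(o))+\dist_C\big(t\eta,h(t\xi)\big)\le 2\,\dist_C(o,h(o))+t\,\dist_C(\eta,R\xi)\, .
\]
Letting $t\to\infty$ and then $\delta\to 0$ yields $1-\cos\angle(\xi,\eta)\le\dist_C(\eta,R\xi)$. Directions of geodesics are dense, so this holds for all $\xi,\eta\in\Sigma_yN$. The choice $\eta=R\xi$ shows that $R\xi=\xi$.
\end{proof}

\section{Proof of the main result}

We now prove Theorems \ref{thm:main} and \ref{thm:cover}. We may assume $n\ge 1$, and since $X$ is fixed we may pass to subsequences. There are four steps.

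\begin{itemize}
\item[(1)] We prove Theorem \ref{thm:cover}, and obtain finite covers $N_i\to M_i$.
\item[(2)] We show that the $N_i$ do not collapse. Hence their limit $N$ is a torus, and $X=N/A$ for a compact group $A$ of isometries homotopic to the identity.
\item[(3)] We show that $A$ acts freely, and that $X$ is aspherical with free abelian fundamental group.
\item[(4)] We deduce that $X$ is a manifold, and hence a torus.
\end{itemize}

\subsection{Step 1}

Let $M$, $L$ and $P$ be as in Theorem \ref{thm:cover}. Let $\Gamma\cong\setZ^n$ be the deck group of the universal cover $\tilde M$, written additively. Fix $p\in\tilde M$ and put $|\gamma|=\dist(p,\gamma p)$. This function is subadditive, and $\dist(\gamma p,\gamma'p)=|\gamma-\gamma'|$.

We define subgroups $\Gamma=\Gamma_0>\Gamma_1>\cdots$ as follows. If every $\gamma\in\Gamma_j$ with $|\gamma|\le L$ lies in $2\Gamma_j$, we stop. Otherwise let $\gamma_j$ be a shortest element of $\Gamma_j\setminus 2\Gamma_j$, so that $0<|\gamma_j|\le L$. Let $\Gamma_{j+1}$ be the kernel of a homomorphism $\Gamma_j\to\setZ_2$ which is nonzero on $\gamma_j$. Thus
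\begin{equation}\label{eq:cosets}
\Gamma_j=\Gamma_{j+1}\sqcup(\gamma_j+\Gamma_{j+1})\, ,\qquad 2\Gamma_j\subset\Gamma_{j+1}\, .
\end{equation}

\medskip

{\bf Claim 1.1:} The construction stops at some $\Gamma_J$, and $\sum_{j<J}|\gamma_j|\le 2LP$.

\medskip

If $j<l$, then $\gamma_l\in\Gamma_{j+1}$. By \eqref{eq:cosets}, the difference $\gamma_j-\gamma_l$ lies in $\Gamma_j\setminus 2\Gamma_j$. Since $\gamma_j$ is a shortest element of this set,
\begin{equation}\label{eq:separated}
\dist(\gamma_jp,\gamma_lp)\ge|\gamma_j|\qquad\text{for } j<l\, .
\end{equation}
In particular the $\gamma_j$ are distinct. Only finitely many elements of $\Gamma$ have $|\gamma|\le L$, so the construction stops.

Now fix $0<r\le L$ and consider the indices $j$ with $r/2<|\gamma_j|\le r$. By \eqref{eq:separated}, the corresponding balls $B_{r/4}(\gamma_jp)$ are disjoint. They are translates of $B_{r/4}(p)$ and lie in $B_{5r/4}(p)$. By the Bishop-Gromov inequality and the bound $\sinh 5s\le 5e^{4s}\sinh s$, their number is at most
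\[
\frac{\Vol B_{5r/4}(p)}{\Vol B_{r/4}(p)}\le 5^ne^{(n-1)r}\le P\, .
\]
Summing over $r=L,L/2,L/4,\dots$ proves the claim. \qed

\medskip

{\bf Claim 1.2:} The finite cover $N=\tilde M/\Gamma_J$ satisfies (i) and (ii) of Theorem \ref{thm:cover}.

\medskip

By \eqref{eq:cosets}, every element of $\Gamma$ differs from an element of $\Gamma_J$ by a sum of distinct $\gamma_j$. Every point of $\tilde M$ is within $D$ of the orbit $\Gamma p$, and hence within $D+2LP$ of $\Gamma_Jp$. This gives (i).

A loop in $N$ of length at most $1$ lifts to a path from some $z\in\tilde M$ to $\lambda z$, where $\lambda\in\Gamma_J$. Choose $\gamma\in\Gamma$ with $\dist(p,\gamma z)\le D$. Since $\Gamma$ is abelian,
\[
|\lambda|\le 2D+\dist(\gamma z,\lambda\gamma z)=2D+\dist(z,\lambda z)\le L\, .
\]
By the stopping rule $\lambda\in 2\Gamma_J$. So the loop is zero in $H_1(N;\setZ_2)=\Gamma_J/2\Gamma_J$, which is (ii). \qed

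\subsection{Step 2}

Let $M_i\to X$ be as in Theorem \ref{thm:main}, and let $N_i$ be the cover of $M_i$ given by Theorem \ref{thm:cover}. The $N_i$ are tori with $\Sec\ge -1$ and bounded diameter. We may assume that they converge to a compact Alexandrov space $(N,\dist)$ of dimension at most $n$.

\medskip

{\bf Claim 2.1:} $\dim N=n$.

\medskip

Suppose not. By Theorem \ref{thm:ostrand} we have $N=K_1\cup\dots\cup K_n$, where each $K_s$ is a finite disjoint union of compact pieces of diameter less than $1/6$. Choose $0<\epsilon<1/12$ so that, for each $s$, distinct pieces of $K_s$ are more than $2\epsilon$ apart. Realize $N_i\to N$ as Hausdorff convergence in a common metric space. For a fixed large $i$, the open sets
\[
U_s=\{z\in N_i:\dist(z,K_s)<\epsilon\}\, ,\qquad s=1,\dots,n\, ,
\]
cover $N_i$, and their path components have diameter less than $1/3$.

Cut a piecewise smooth loop in $U_s$ into arcs of length at most $1/3$, and join the division points to the base point by geodesics of $N_i$. This writes the loop as a sum of loops in $N_i$ of length at most $1$. By Theorem \ref{thm:cover}(ii), the map $H_1(U_s;\setZ_2)\to H_1(N_i;\setZ_2)$ is zero. Hence every class in $H^1(N_i;\setZ_2)$ vanishes on $U_s$, and so comes from $H^1(N_i,U_s;\setZ_2)$. Any product of $n$ such classes then comes from
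\[
H^n(N_i,U_1\cup\dots\cup U_n;\setZ_2)=0\, .
\]
But on an $n$-torus the product of a basis of $H^1$ is nonzero. \qed

\medskip

{\bf Claim 2.2:} $N$ is homeomorphic to $T^n$, and $X=N/A$ for a compact Lie group $A$ of isometries of $N$, each homotopic to the identity.

\medskip

By Claim 2.1 and Theorem \ref{thm:perelman}(i), $N$ is a torus, and we may regard $N_i$ as the space $N$ with a metric $\dist_i$ such that $\epsilon_i=\sup|\dist_i-\dist|\to 0$. The deck group $A_i$ of $N_i\to M_i$ becomes a finite group of homeomorphisms of $N$. Its elements are homotopic to the identity, since the deck transformations of a finite cover of the standard torus are translations.

The elements of $A_i$ change $\dist$-distances by at most $2\epsilon_i$, so the family $\bigcup_iA_i$ is equicontinuous. By the Arzel\`a-Ascoli theorem we may assume that the sets $A_i$ converge to a compact set $A$, in the Hausdorff distance on the space $C(N,N)$ with its uniform metric. Then $A$ is a group of isometries of $N$, and it is a Lie group by Theorem \ref{thm:lie}. Sufficiently close maps into a torus are homotopic, so each element of $A$ is homotopic to the identity. Finally,
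\[
\min_{a\in A_i}\dist_i(z,aw)\longrightarrow\min_{a\in A}\dist(z,aw)\qquad\text{uniformly in } z,w\in N\, .
\]
Therefore $M_i=N_i/A_i$ converges to $N/A$. \qed

\subsection{Step 3}

This step is purely topological. The tool is the mean translation vector of a homeomorphism of the torus, as in \cite{Schwartzman}. The conclusions are of the type found in \cite{ConnerMontgomery,ConnerRaymond}.

Identify $N$ with $\setR^n/\setZ^n$ by a homeomorphism, and let $G$ be the group of all lifts to $\setR^n$ of the elements of $A$. It is a Lie group which covers $A$ with kernel $\setZ^n$, and $X=\setR^n/G$. As $A$ acts trivially on $\pi_1(N)$, each $g\in G$ commutes with $\setZ^n$. So $u_g(z)=g(z)-z$ descends to a function on $N$. Let $\mu$ be an $A$-invariant probability measure on $N$, for instance the image of the Haar measure on an orbit, and set
\[
\rho(g)=\int_Nu_g\,d\mu\in\setR^n\, .
\]
Since $u_{gh}=u_g\circ h+u_h$, the map $\rho$ is a continuous homomorphism. It is the identity on $\setZ^n$. Consequently $g(z)-\rho(g)$ depends only on $z$ and on the image $a\in A$ of $g$. We denote it by $\Psi(a,z)$. The continuous function $\Psi(a,z)-z$ descends to the compact space $A\times N$, so there is a constant $c$ with
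\begin{equation}\label{eq:bounded}
|g(z)-z-\rho(g)|\le c\qquad\text{for all } g\in G,\ z\in\setR^n\, .
\end{equation}

\medskip

{\bf Claim 3.1:} $\rho$ is an isomorphism onto a closed subgroup of $\setR^n$, and $A$ acts freely on $N$.

\medskip

The map $\rho$ is proper, because it is the identity on $\setZ^n$ and $G/\setZ^n$ is compact. So $\ker\rho$ is a compact Lie group. Its orbits have diameter at most $2c$ by \eqref{eq:bounded}, and it is trivial by Theorem \ref{thm:newman}. This proves the first assertion.

Define $F:\setR^n\to\setR^n$ by $F(z)=\int_A\Psi(a,z)\,da$, using the Haar probability measure. If $h\in G$ lifts $b\in A$, then $\Psi(a,hz)=\Psi(ab,z)+\rho(h)$. Hence
\begin{equation}\label{eq:equivariant}
F(hz)=F(z)+\rho(h)\, .
\end{equation}
If $b$ fixes a point of $N$, then some lift $h$ of $b$ fixes a point of $\setR^n$. By \eqref{eq:equivariant} we get $\rho(h)=0$, so $h$ and $b$ are trivial. \qed

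\medskip

{\bf Claim 3.2:} $X$ is aspherical, and $\pi_1(X)\cong\setZ^k$ for some $k\le n$.

\medskip

Identify $G$ with the closed subgroup $\rho(G)\supset\setZ^n$ of $\setR^n$, and write $v\cdot z$ for its action. Then $G=V\oplus\Delta$, where $V$ is a linear subspace and $\Delta\cong\setZ^k$ is a lattice in $V^\perp$. Let $Z=F^{-1}(V^\perp)$, and let $\Pi$ be the orthogonal projection onto $V$. By \eqref{eq:equivariant}, the map
\[
z\longmapsto\big(-\Pi F(z)\big)\cdot z
\]
is a retraction of $\setR^n$ onto $Z$ which commutes with $\Delta$ and whose fibers are the $V$-orbits. Hence $Z$ is contractible and $X=Z/\Delta$. The projection $Z\to Z/\Delta$ is a covering with deck group $\Delta$, because $F$ maps $Z$ equivariantly to $V^\perp$, where $\Delta$ acts as a lattice. \qed

\subsection{Step 4}

We may assume that $X$ is not a point. Let $x\in X$ be the image of $y\in N$. By Claim 3.1 and Proposition \ref{prop:cone} we have $T_yN=\setR^m\times T_xX$. In other words, $\Sigma_yN$ is the $m$-fold spherical suspension of $\Sigma_xX$. The space of directions at a pole of the suspension of a space $\Sigma$ is $\Sigma$ itself, so $\Sigma_xX$ is an iterated space of directions of $N$. By Claim 2.1 and Theorem \ref{thm:kapovitch}, it is a topological sphere. Thus $T_xX$ is homeomorphic to a Euclidean space, and $X$ is a closed topological manifold by Theorem \ref{thm:perelman}(ii).

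A manifold has the homotopy type of a CW complex, so Claim 3.2 shows that $X$ is homotopy equivalent to $T^k$. By Theorem \ref{thm:rigidity}, $X$ is homeomorphic to $T^k$, and in particular $k=\dim X$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
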